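\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ot}{\otimes}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\uh}{\underline{h}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pf}{\noindent{\bf Proof\,:}\quad}
\newcommand{\pfof}[1]{\noindent{\bf Proof of #1\,:}\quad}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf On Fox quotients and Fox subgroups\\[2mm] of arbitrary degree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
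\end{center}
\vspace{6mm}

\begin{abstract}
\noindent Let $G$ be a group with an N-series $\cG$ and let $H$ be a subgroup. For coefficients in any field and for all $n$, we determine the Fox quotients $I^{n-1}_{\cG}(G)I(H)/I^n_{\cG}(G)I(H)$, by a natural presentation and by an explicit basis, and we identify the Fox subgroups $G\cap(1+I^{n-1}_{\cG}(G)I(H))$. Over the integers the same descriptions hold up to torsion, and they are exact when certain subquotients of $G$ and $H$ are free abelian. As an application we settle a problem of Hartl, who asked whether his approximation of the $n$-th Fox quotient by enveloping algebras is rationally an isomorphism and proved this for $n\le 3$. It is so for all $G,\cG,H$ if and only if $n\le 5$.
\end{abstract}

\noindent{\bf Keywords\,:} group algebra, Fox quotient, Fox subgroup, N-series, enveloping algebra, Jennings basis.
\vspace{5mm}

\begin{center}{\bf Introduction}\end{center}

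Let $G$ be a group, $H$ a subgroup and $R$ a commutative ring. An N-series $\cG\colon G=G_{(1)}\supset G_{(2)}\supset\cdots$ defines ideals $A_i=I^i_{R,\cG}(G)$ of the group algebra $A=A_0=R(G)$. For the lower central series they are the powers of the augmentation ideal $I_R(G)$. We study the filtration
\[ F^n=A_{n-1}I_R(H),\qquad n\ge 1, \]
its \emph{Fox quotients} $Q_n=F^n/F^{n+1}$, and its \emph{Fox subgroups} $G\cap(1+F^n)$.

If $H=G$ and $\cG$ is the lower central series, these are the augmentation quotients and dimension subgroups, which over a field are described by the theorems of Jennings, Lazard and Quillen \cite{Pa,Qu}. If $G$ is free and $H$ is normal, the integral Fox subgroups were identified by Yunus, Gupta and Hurley \cite{Yu,Gu,Hu}; see \cite{Hu} for the modular case and \cite{MP} for a refinement concerning $F^4$. For arbitrary groups, the results known to us are confined to low degrees. Curzio and Gupta \cite{CG} and Hartl \cite{Ha3} computed $G\cap(1+F^3)$, and related identifications for enveloping algebras and modular group algebras are due to Usefi \cite{Us1,Us2}. Higher Fox quotients were obtained when $H$ is free or has suitable free nilpotent quotients \cite{Ha}, and for semidirect products \cite{Ha2}.

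The closest earlier work is Hartl's paper \cite{Ha}. He constructs from enveloping rings a graded module $\bar{\rm U}^{\cG}(G,H)$ and surjections
\[ \bar\theta_n\colon\ \bar{\rm U}^{\cG}_n(G,H)\longrightarrow Q_n \qquad (R=\Z). \]
His Theorem 6.1 computes $Q_3$ and implies that $\bar\theta_3\ot\Q$ is an isomorphism. His Problem 5.6 asks whether this holds in every degree, which would extend Quillen's theorem to Fox quotients.

In this paper we determine Fox quotients and Fox subgroups \emph{over every field, in every degree, and without any hypothesis on $G$, $\cG$ or $H$}. In characteristic zero the result is as follows. Define the \emph{Fox series} of $H$ by $\Phi_1=H$ and
\[ \Phi_n=\prod_{\substack{a,b\ge1,\ d\ge 0\\ a+b+d=n}}\big[\,\Phi_a\cap G_{(a+d)}\,,\ \Phi_b\cap G_{(b+d)}\,\big],\qquad n\ge2. \]
Let $U$ be the enveloping algebra of the graded Lie algebra of $\cG$. Theorem \ref{main} provides a natural isomorphism
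\[ \bigoplus_{n\ge1}Q_n\ \cong\ \Big(U\ot\bigoplus_{a\ge1}\Phi_a/\Phi_{a+1}\Big)\Big/\Big(x\ot y-y\ot x-1\ot[x,y]\Big), \]
with one relation for each pair $(x,y)$ occurring in the definition of the Fox series. It also gives a \emph{basis} of each $Q_n$. We deduce the Poincar\'e series of the Fox quotients and the formula
\[ G\cap(1+F^n)=\{h\in H\mid h^m\in\Phi_n\ \text{for some } m\ge1\}. \]
In characteristic $p$ one adds certain $p$-th powers to the series and to the relations, and then $G\cap(1+F^n)=\Phi_n$.

Hartl's problem is settled in Theorem \ref{problem}. \emph{The map $\bar\theta_n\ot\Q$ is always an isomorphism for $n\le5$. For a certain normal subgroup of a finitely generated torsion-free nilpotent group, with the lower central series, it is non-injective for every $n\ge6$.}

Over $\Z$ our presentation is correct up to a torsion kernel. Corollary \ref{integral} restricts the primes occurring in this kernel and gives a condition for it to vanish. We do not compute it in general. For $n=3$ the integral information in \cite[Theorem 6.1]{Ha} is therefore finer than ours, and for arbitrary $n$ such a computation would include the integral dimension subgroup problem (Remark \ref{limits}).

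Commutators whose weights are added with one of them omitted already govern the free case \cite{Yu,Gu} and Hartl's relations. Our use of ordered monomials goes back to Jennings. There are two new ingredients. The commutator rule is iterated, with a fresh intersection with $\cG$ at each stage. Moreover, the factors of a monomial are ordered by the \emph{difference} of their degrees for $\cG$ and for $\Phi$.

\medskip
\noindent{\bf Conventions.}\quad We write $[x,y]=xyx^{-1}y^{-1}$ and ${}^xy=xyx^{-1}$. The lower central series of $H$ is $(H_i)$, and $\cH$ is the N-series $H_{(i)}=H\cap G_{(i)}$. For $i\ge1$, the ideal $A_i$ is spanned by the products $(x_1-1)\cdots(x_r-1)$ with $x_j\in G_{(i_j)}$ and $\sum i_j\ge i$.

\emph{The ring $R$ is either a subring of $\Q$, and then we put $p=0$, or the field $\Fp$.} Other fields are reached by extension of scalars. If $p>0$ we assume that $\cG$ is \emph{restricted}, i.e.\ $x^p\in G_{(pi)}$ for $x\in G_{(i)}$. This is no loss of generality: the series $G\cap(1+A_i)=\prod_{jp^e\ge i}G_{(j)}^{p^e}$ is restricted and defines the same ideals $A_i$, see \cite[\S\S 2, 4]{Ma}.

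\tableofcontents

\section{The Fox series of a subgroup}

We first construct the series of subgroups on which our description rests. Call a descending chain $\Psi\colon H=\Psi_1\supset\Psi_2\supset\cdots$ of normal subgroups of $H$ \emph{admissible} if $\Psi_a\subset G_{(a)}$ for all $a$ and if, for $x\in\Psi_a\cap G_{(i)}$ and $y\in\Psi_b\cap G_{(j)}$,
\begin{equation}\label{adm}
[x,y]\in\Psi_{\min(i+b,\,j+a)},\qquad\text{and}\qquad x^p\in\Psi_{a+(p-1)i}\ \text{ if } p>0 .
\end{equation}
Taking $i=a$ and $j=b$ shows that $\Psi$ is an N-series, restricted if $p>0$. In particular $H_n\subset\Psi_n$. A pair $(x,y)$ has \emph{type} $(a,b,d)$ with respect to $\Psi$ if
\[ a,b\ge1,\quad d\ge0,\quad x\in\Psi_a\cap G_{(a+d)},\quad y\in\Psi_b\cap G_{(b+d)} . \]

The \emph{Fox series} $\Phi$ is defined recursively. Put $\Phi_1=H$. For $n\ge2$ let $\Phi_n$ be generated by
\begin{itemize}
\item the commutators $[x,y]$, where $(x,y)$ has type $(a,b,d)$ with respect to $\Phi$ and $a+b+d=n$;
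\item if $p>0$, the powers $x^p$, where $x\in\Phi_a\cap G_{(i)}$, $a<n$ and $a+(p-1)i\ge n$.
\end{itemize}
For example, if $p=0$ then $\Phi_2=H_2$ and $\Phi_3=H_3\,[H_{(2)},H_{(2)}]$. The series depends only on $H$, $\cH$ and $p$.

\begin{lemma}\label{series}
The Fox series is admissible, and $\Phi_n\subset 1+F^n$ for all $n$.
\end{lemma}

\pf By induction, $\Phi_n$ is normal in $H$ and contained in $G_{(n)}$. For the powers one uses $p\max(a,i)\ge a+(p-1)i$.

Next we show $\Phi_{n+1}\subset\Phi_n$ by induction; we may take $n\ge2$. Let $(x,y)$ have type $(a,b,d)$ with $a+b+d=n+1$. If $d\ge1$, it also has type $(a,b,d-1)$. If $d=0$, we may assume $a\ge2$ by symmetry, and it has type $(a-1,b,0)$. In both cases $[x,y]\in\Phi_n$. A generator $x^p$ of $\Phi_{n+1}$ is a generator of $\Phi_n$ if $a<n$, and obviously lies in $\Phi_n$ if $a=n$.

To prove \eqref{adm} we may assume $i\ge a$ and $j\ge b$. Then $(x,y)$ has type $(a,b,\min(i-a,j-b))$, and both assertions hold by definition.

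Finally, $F^n$ is a left ideal, is stable under right multiplication by $H$, and satisfies $A_iF^n\subset F^{n+i}$. So the last assertion follows by induction from the identities
\begin{equation}\label{ident}
\begin{aligned}
([x,y]-1)\,yx&=(x-1)(y-1)-(y-1)(x-1),\\
x^p-1&=(x-1)^{p-1}(x-1)\qquad(p>0).
\end{aligned}
\end{equation}
\eop

For an admissible series $\Psi$ put
\[ F^n_\Psi=\sum_{a=1}^nA_{n-a}\,I_R(\Psi_a). \]
This is a descending filtration with
\begin{equation}\label{filt}
F^n_\Psi\subset A_n,\qquad A_iF^n_\Psi\subset F^{n+i}_\Psi,\qquad F^n_\Psi\, I_R(H)\subset A_nI_R(H)\subset F^{n+1}_\Psi .
\end{equation}
By Lemma \ref{series} we have $F^n_\Phi=F^n$.

\section{Approximation of Fox quotients}

Let $\fg=\bigoplus_i\fg_i$, $\fg_i=R\ot G_{(i)}/G_{(i+1)}$, be the graded Lie algebra of $\cG$. Write $\{x\}_i\in\fg_i$ for the class of $x\in G_{(i)}$. Let $U$ be the enveloping algebra of $\fg$. If $p>0$ we take the restricted enveloping algebra, in which $\{x\}_i^p=\{x^p\}_{pi}$. The assignment $\{x\}_i\mapsto x-1$ defines a surjection of graded algebras $U\to\bigoplus_iA_i/A_{i+1}$. We use the following theorem. It is due to Quillen \cite{Qu} for the series defined by the augmentation powers; for arbitrary N-series see \cite[\S5]{Ma}, and also \cite{Pa} and \cite[\S1]{Ha2}.

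\begin{theorem}\label{quillen}
If $R$ is a field, the map $U\to\bigoplus_iA_i/A_{i+1}$ is an isomorphism.
\end{theorem}

Fix an admissible series $\Psi$. Put $V_a=R\ot\Psi_a/\Psi_{a+1}$ and write $\cl{x}_a\in V_a$ for the class of $x\in\Psi_a$. Let $P(\Psi)$ be the quotient of the graded left $U$-module $U\ot_R\bigoplus_aV_a$ by the relations
\begin{equation}\label{R1}
\{x\}_{a+d}\ot\cl{y}_b-\{y\}_{b+d}\ot\cl{x}_a=1\ot\cl{[x,y]}_{a+b+d}
\end{equation}
for all pairs $(x,y)$ of type $(a,b,d)$, and, if $p>0$,
\begin{equation}\label{R2}
\{x\}_i^{p-1}\ot\cl{x}_a=1\ot\cl{x^p}_{a+(p-1)i}
\end{equation}
for $i\ge a$ and $x\in\Psi_a\cap G_{(i)}$.

The map $x\mapsto x-1$ induces a homomorphism $V_a\to F_\Psi^a/F_\Psi^{a+1}$. By \eqref{ident} and \eqref{filt}, its $U$-linear extension respects the relations. We obtain a natural surjection of graded $U$-modules
\[ \Theta\colon\ P(\Psi)\longrightarrow\bigoplus_{n\ge1}F^n_\Psi/F^{n+1}_\Psi,\qquad 1\ot\cl{x}_a\longmapsto x-1+F_\Psi^{a+1}. \]
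We write $P=P(\Phi)$, so that $\Theta_n\colon P_n\to Q_n$.

\medskip
\noindent{\bf Alphabets.}\quad The subgroup $\Psi_a\cap G_{(i)}$ spans a submodule $V_a^i$ of $V_a$ and a submodule $\fh_i^a$ of $\fg_i$. Thus
\[ V_a=V_a^a\supset V_a^{a+1}\supset\cdots,\qquad \fg_i\supset\fh_i^1\supset\cdots\supset\fh_i^{i+1}=0 . \]
For $a\le i$, both $V_a^i/V_a^{i+1}$ and $\fh_i^a/\fh_i^{a+1}$ are identified with
\[ E_{a,i}=R\ot\frac{\Psi_a\cap G_{(i)}}{(\Psi_{a+1}\cap G_{(i)})(\Psi_a\cap G_{(i+1)})}\,. \]
For $N\ge1$, an \emph{alphabet of level $N$} consists of the following group elements, called \emph{letters}:
\begin{itemize}
\item for $i<N$, elements of $G_{(i)}$ giving a basis of $\fg_i/\fh_i^1$; these are the \emph{outer} letters of \emph{weight} $i$;
\item for $a\le i<N$, elements of $\Psi_a\cap G_{(i)}$ giving a basis of $E_{a,i}$; these are \emph{inner} letters of weight $i$ and \emph{depth} $a$;
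\item for $a\le N$, elements of $\Psi_a\cap G_{(N)}$ giving a basis of $V_a^N$; these are inner letters of weight $N$ and depth $a$.
\end{itemize}
Call $\Psi$ \emph{bounded} if for each $a$ one has $V_a^i=0$ for large $i$. In that case we also allow $N=\infty$, omitting the third item. Over a field, alphabets of every permitted level exist. In any alphabet, \emph{the letters of weight $i<N$ give a basis of $\fg_i$, and the letters of depth $a\le N$ give a basis of $V_a$.}

Denote the weight of a letter $x$ by $w(x)$ and its depth by $\phi(x)$. Its \emph{defect} is $d(x)=w(x)-\phi(x)$ if $x$ is inner, and $d(x)=\infty$ if $x$ is outer. An alphabet is always given a total order such that
\[ x\le y\ \Longrightarrow\ d(x)\ge d(y). \]
In particular the outer letters come first.

A \emph{monomial} is a finite sequence $v=(x_1,\dots,x_r)$ of letters. We put
\[ w(v)=\sum_j w(x_j),\qquad \mu(v)=(x_1-1)\cdots(x_r-1)\in A . \]
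The monomial is \emph{standard} if $x_1\le\dots\le x_r$ and, when $p>0$, every letter occurs fewer than $p$ times. A \emph{word} is a nonempty monomial whose last letter is inner. Its \emph{degree} is
\[ n=w(x_1)+\dots+w(x_{r-1})+\phi(x_r), \]
and it defines the element
\[ \{x_1\}_{w(x_1)}\cdots\{x_{r-1}\}_{w(x_{r-1})}\ot\cl{x_r}_{\phi(x_r)}\in P_n(\Psi), \]
which $\Theta$ sends to the class of $\mu(v)$.

\begin{lemma}\label{span}
Suppose given an alphabet of level $N$, and let $n\le N$.

{\rm(i)} The standard words of degree $n$ span $P_n(\Psi)$.

{\rm(ii)} If the last letter of a standard word of degree $n$ has weight $N$, then all its other letters are outer. If $N=\infty$, the same holds when the last letter has weight at least $n$.
\end{lemma}

\pf (i) The words of degree $n$ span $P_n(\Psi)$, since $\fg$ generates $U$. We use induction on the length $r$ and compute modulo the span of the shorter words of degree $n$. The commutation relations of $U$ allow us to permute the first $r-1$ letters, so we may assume $x_1\le\dots\le x_{r-1}$.

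Suppose that $x=x_{r-1}$ is greater than $y=x_r$. Then $d=d(x)\le d(y)$, so $x$ is inner and $(x,y)$ has type $(a,b,d)$ with $a=\phi(x)$ and $b=\phi(y)$. By \eqref{R1} we may replace $\{x\}_{a+d}\ot\cl{y}_b$ by $\{y\}_{b+d}\ot\cl{x}_a$. If $d(y)>d$, this term is zero. If $d(y)=d$, we have simply interchanged $x$ and $y$. The greatest letter is now the last one, and we can sort the others.

Finally, let $p>0$ and suppose that a letter $x$ occurs at least $p$ times in the sorted word. If $p$ occurrences lie to the left of the tensor sign, we shorten the word by means of $\{x\}_i^p=\{x^p\}_{pi}$. Otherwise the word ends with $p$ copies of $x$, and we shorten it by \eqref{R2}.

(ii) In both cases the last letter $y$ has $w(y)\ge n$. An inner letter $x$ in an earlier position would satisfy $d(x)<w(x)\le n-\phi(y)\le d(y)$, contradicting $x\le y$. \eop

\section{Fox quotients and Fox subgroups in all degrees}

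We state the results first and prove them afterwards. In the statements, alphabets and the modules $V_a$, $E_{a,i}$, $\fh_i^a$ refer to the Fox series $\Phi$.

\begin{theorem}\label{main}
Let $G$ be a group, $\cG$ an N-series of $G$ and $H$ a subgroup.

{\rm(i)} If $R=\Q$ or $R=\Fp$, then $\Theta\colon P\to\bigoplus_{n\ge1}Q_n$ is an isomorphism of graded $U$-modules.

{\rm(ii)} More generally, suppose that an alphabet of finite level $N$ is given over $R$. Then for $n\le N$ the map $\Theta_n$ is an isomorphism, and the classes of the elements $\mu(v)$, with $v$ a standard word of degree $n$, form an $R$-basis of $Q_n$.
\end{theorem}

Write $\sqrt{\Phi_n}$ for the set of elements of $H$ having a positive power in $\Phi_n$.

\begin{cor}\label{subgroups}
For all $n\ge1$,
\[ G\cap\big(1+I^{n-1}_{R,\cG}(G)I_R(H)\big)=\begin{cases}\sqrt{\Phi_n}&\text{if } R=\Q,\\ \Phi_n&\text{if } R=\Fp.\end{cases} \]
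\end{cor}

Now let $R$ be a field, and suppose that all $\fg_i$ and $V_a$ have finite dimension. This holds if $G$ and $H$ are finitely generated. Put $\rho(t)=1/(1-t)$ if $p=0$ and $\rho(t)=1+t+\dots+t^{p-1}$ if $p>0$, and let
\[ C(t)=\prod_{i\ge1}\rho(t^i)^{\dim\fg_i/\fh_i^1},\qquad S_d(t)=\prod_{a\ge1}\rho(t^{a+d})^{\dim E_{a,a+d}},\qquad V_a^\infty=\bigcap_iV_a^i . \]

\begin{cor}\label{poincare}
Under these hypotheses,
\[ \sum_{n\ge1}(\dim Q_n)\,t^n=C(t)\Big(\sum_{a\ge1}(\dim V_a^\infty)\,t^a+\sum_{d\ge0}t^{-d}\big(S_d(t)-1\big)\prod_{e>d}S_e(t)\Big). \]
\end{cor}

For integral coefficients we consider the finitely many abelian groups
\begin{equation}\label{groups}
\frac{G_{(i)}}{(\Phi_a\cap G_{(i)})\,G_{(i+1)}}\quad(i<n,\ a\le i+1),\qquad\qquad\frac{\Phi_a}{\Phi_{a+1}}\quad(a\le n).
\end{equation}

\begin{cor}\label{integral}
Let $R=\Z$ and $n\ge1$.

{\rm(i)} The kernel of $\Theta_n$ is a torsion group, and $\Phi_n\subset G\cap(1+F^n)\subset\sqrt{\Phi_n}$.

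{\rm(ii)} If the groups \eqref{groups} are free abelian, then $\Theta_n$ is an isomorphism, $Q_n$ is free abelian on the standard words of degree $n$, and $G\cap(1+F^{n+1})=\Phi_{n+1}$.

{\rm(iii)} If $G$ and $H$ are finitely generated, then $\Ker\Theta_n$ is finite. A prime $q$ can divide its order only if one of the groups \eqref{groups} has $q$-torsion.
\end{cor}

\begin{rem}\rm
For a normal subgroup $K$ of $G$, the N-series $(KG_{(i)})$ defines the ideals $R(G)I_R(K)+A_i$. So these results also apply to the relative Fox subgroups of \cite{Ha3}, and to the successive quotients of the relative Fox polynomial groups of \cite[\S2]{Ha}.
\end{rem}

\begin{rem}\label{limits}\rm
Let $R=\Z$, $H=G$ and $G_{(i)}=G_i$. Then $\Phi_n=G_n$, and the kernel of $V_n\to Q_n$ is $\big(G_n\cap(1+I^{n+1}(G))\big)/G_{n+1}$. By Rips' example \cite{Ri}, the conclusion of Corollary \ref{integral}(ii) therefore fails in general without a hypothesis on torsion.
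\end{rem}

\pfof{Theorem \ref{main}} Part (i) follows from (ii). By Lemma \ref{span}(i) and the surjectivity of $\Theta$, it suffices to show that the standard words of degree $n$ have linearly independent images in $Q_n$. An alphabet over a subring of $\Q$ is also an alphabet over $\Q$, so we may assume that $R$ is a field.

By Theorem \ref{quillen} and the Poincar\'e--Birkhoff--Witt theorem, for an alphabet of level $N$ and a finite $W\le N$ we have:
\begin{equation}\label{pbw}
\text{the $\mu(v)$, for standard monomials $v$ with $w(v)<W$, form a basis of $A/A_W$.}
\end{equation}
The empty monomial is included here. The other monomials have $\mu(v)\in A_W$.

\medskip
\noindent{\bf Step 1.}\quad \emph{Let $\Psi$ be a bounded admissible series with an alphabet of level $\infty$. Then the standard words of degree $n$ are independent in $F^n_\Psi/F^{n+1}_\Psi$.}

Suppose that $u=\sum\lambda_v\mu(v)$ lies in $F^{n+1}_\Psi$, the sum being over finitely many standard words of degree $n$. Choose $W>n$ greater than the weights of all these words. Apply Lemma \ref{span}(i) successively in the degrees $n+1,\dots,W-1$. It shows that, modulo $F^W_\Psi\subset A_W$, the element $u$ is a linear combination of elements $\mu(v')$ with $v'$ a standard word of degree $>n$. No $v'$ is one of the words $v$. Comparing coefficients in the basis \eqref{pbw} gives $\lambda_v=0$ for all $v$.

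\medskip
\noindent{\bf Step 2.}\quad \emph{The theorem holds if $G=H$.}

We change the N-series in high degrees so that $\Phi$ becomes bounded. Put $\Phi_j=H$ for $j\le0$, and
\[ H'_{(i)}=H_{(i)}\cap\Phi_{i-N}. \]
Let $x\in H'_{(i)}$ and $y\in H'_{(j)}$. Applying \eqref{adm} with $a=\max(1,i-N)$ and $b=\max(1,j-N)$ gives $[x,y]\in\Phi_{i+j-N}$, and $x^p\in\Phi_{pi-N}$ if $p>0$. Hence $\cH'=(H'_{(i)})$ is an N-series, restricted if $p>0$.

The series $\Phi$ is admissible for $\cH'$, because $\Phi_i\subset H'_{(i)}\subset H_{(i)}$. It is bounded for $\cH'$, because $H'_{(i)}\subset\Phi_{a+1}$ for $i>a+N$. Moreover $H'_{(i)}=H_{(i)}$ for $i\le N+1$. So passing to $\cH'$ does not change $A_i$ and $F^i_\Phi$ for $i\le N+1$, nor $E_{a,i}$ for $i<N$, nor $V_a^N$.

Keep the given letters of weight $<N$, with their order, and complete them to an alphabet of level $\infty$ for $\cH'$. In each of the two alphabets, the letters of depth $a\le N$ and weight $\ge N$ give a basis of $V_a^N$. There are no outer letters. By Lemma \ref{span}(ii), a standard word of degree $n\le N$ which involves a letter of weight $\ge N$ therefore consists of that letter alone. Thus the two families of standard words of degree $n$ differ only by a change of basis of $V_n^N$. Step 1 now proves the claim.

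\medskip
\noindent{\bf Step 3.}\quad \emph{The general case.}

Put $B=R(H)$, $B_j=I^j_{R,\cH}(H)$ and $F_H^j=B_{j-1}I_R(H)$. The inner letters form an alphabet for the group $H$, its N-series $\cH$ and the subgroup $H$. Let $m$ run over the standard monomials in the outer letters with $w(m)<n$, including the empty one. Since outer letters precede inner ones, \eqref{pbw} for $G$ and for $H$ shows that
\[ \bigoplus_mB/B_{n-w(m)}\longrightarrow A/A_n,\qquad(b_m)\longmapsto\sum_m\mu(m)\,b_m, \]
maps a basis bijectively to a basis. It is thus an isomorphism of right $B$-modules.

As $A$ is a free right $B$-module, $A\ot_BI_R(H)\cong A\,I_R(H)$; cf.\ \cite[Lemma 1.1]{Ha}. Tensoring the above isomorphism with $I_R(H)$ over $B$ therefore gives
\[ \bigoplus_mF_H^1/F_H^{n+1-w(m)}\ \cong\ F^1/F^{n+1}. \]
This restricts to an injection of $\bigoplus_mF_H^{n-w(m)}/F_H^{n+1-w(m)}$ into $Q_n$. The standard words of degree $n$ are exactly the concatenations of a monomial $m$ with a standard word of degree $n-w(m)$ in the inner letters. By Step 2 they are independent in $Q_n$. \eop

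\pfof{Corollary \ref{subgroups}} Words of length one are standard, so $V_a\to Q_a$ is injective for all $a$. Let $g\in G\cap(1+F^n)$. Then $g\in H=\Phi_1$, since $A/F^1$ is the permutation module on $G/H$. If $g\in\Phi_a$ with $a<n$, then $\cl{g}_a=0$. For $R=\Fp$ this means $g\in\Phi_{a+1}$. For $R=\Q$ it means that a positive power of $g$ lies in $\Phi_{a+1}$, and this power still belongs to $1+F^n$. Induction gives one inclusion.

For $R=\Fp$ the other inclusion is in Lemma \ref{series}. For $R=\Q$, let $h\in H$ and $h^m\in\Phi_n$, where $n\ge2$. Then $(1+h+\dots+h^{m-1})(h-1)\in F^n$. The first factor is invertible modulo $A_{n-1}$, and $A_{n-1}(h-1)\subset F^n$. Hence $h-1\in F^n$. \eop

\pfof{Corollary \ref{poincare}} Fix $n$ and choose a level $N\ge n$ such that $V_a^N=V_a^\infty$ for $a\le n$. We count the standard words of degree $n$. By Lemma \ref{span}(ii), those ending with a letter of weight $N$ are counted by the first term of the formula. Any other standard word, with last letter of defect $d$ say, consists of three standard monomials: one in the outer letters, one in the inner letters of defect $>d$, and a nonempty one in the letters of defect $d$. Its degree is its weight minus $d$. This gives the second term. \eop

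\pfof{Corollary \ref{integral}} For a subring $R$ of $\Q$, the map $\Theta$ over $R$ is obtained from the integral one by tensoring with $R$. So (i) follows from Theorem \ref{main}(i), Lemma \ref{series} and Corollary \ref{subgroups}.

Suppose that the groups \eqref{groups} become free $R$-modules after tensoring with $R$. Then $\fg_i/\fh_i^1$ and $E_{a,i}\subset\fg_i/\fh_i^{a+1}$ are free for $i<n$, and $V_a^n\subset V_a$ is free for $a\le n$. After rescaling by units of $R$, bases of these modules are represented by group elements. So an alphabet of level $n$ exists over $R$.

For $R=\Z$, Theorem \ref{main}(ii) and the first paragraph of the proof of Corollary \ref{subgroups} now give (ii). In (iii), the groups $G/G_{(n)}$ and $H/\Phi_{n+1}$ are finitely generated nilpotent. Hence $P_n$ and the groups \eqref{groups} are finitely generated, and we apply Theorem \ref{main}(ii) with $R=\Z_{(q)}$. \eop

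\section{Comparison with the canonical approximation}

In this section $R=\Z$. We begin by recalling the construction of \cite[\S5]{Ha}. Let ${\rm UL}(H)$ be the enveloping ring of the Lie ring $\bigoplus_kH_k/H_{k+1}$, and let $\bar{\rm U}{\rm L}(H)$ be its augmentation ideal. Write $(h)_k$ for the class of $h\in H_k$. Put
\[ {\rm U}^{\cG}(G,H)=U\ot_{{\rm UL}(H)}\bar{\rm U}{\rm L}(H). \]

Consider a tuple $\uh=(h_1,\dots,h_m)$, $m\ge2$, together with positive integers $k_j,l_j$ such that $h_j\in H_{k_j}\cap G_{(l_j)}$. We say that it has \emph{height $n$} if
\begin{equation}\label{height}
l_1+\dots+l_m-l_j+k_j=n\qquad\text{for all } j .
\end{equation}
Then $e=l_j-k_j$ is independent of $j$, and $n=\sum k_j+(m-1)e$. By \cite[Proposition 5.5]{Ha} it suffices to consider $e\ge0$, and we do so. Put
\[ r_1(\uh)=[h_1,[h_2,\dots,[h_{m-1},h_m]\dots]]\in H . \]
To define $r_2(\uh)\in{\rm U}^{\cG}_n(G,H)$, expand the ring commutator $[X_1,[X_2,\dots,[X_{m-1},X_m]\dots]]$ and replace each monomial $X_{j_1}\cdots X_{j_m}$ by
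\begin{equation}\label{term}
\{h_{j_1}\}_{l_{j_1}}\cdots\{h_{j_{m-1}}\}_{l_{j_{m-1}}}\ot(h_{j_m})_{k_{j_m}} .
\end{equation}
The module $\bar{\rm U}=\bar{\rm U}^{\cG}(G,H)$ is the quotient of the left $U$-module ${\rm U}^{\cG}(G,H)$ by the relations
\begin{equation}\label{hartl}
1\ot\big(r_1(\uh_1)\cdots r_1(\uh_q)\big)_n=r_2(\uh_1)+\dots+r_2(\uh_q),
\end{equation}
imposed whenever $\uh_1,\dots,\uh_q$ have height $n\ge2$ and the product on the left lies in $H_n$. The map $\bar\theta\colon\bar{\rm U}\to\bigoplus Q_n$ is the $U$-linear surjection sending $1\ot(h)_k$ to the class of $h-1$ in $Q_k$.

The following theorem answers \cite[Problem 5.6]{Ha}.

\begin{theorem}\label{problem}
{\rm(i)} For $n\le5$, the map $\bar\theta_n\ot\Q$ is an isomorphism for all $G$, $\cG$ and $H$.

{\rm(ii)} There are a finitely generated torsion-free nilpotent group $G$ and a normal subgroup $H$ such that, for the lower central series of $G$, the map $\bar\theta_n\ot\Q$ is non-injective for every $n\ge6$.
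\end{theorem}

Part (i) is a consequence of Corollary \ref{integral}(i) and the next proposition, which gives $\Ker\bar\theta_n=s_n(\Ker\Theta_n)$.

\begin{prop}\label{lift}
For $n\le5$ there is a surjection $s_n\colon P_n\to\bar{\rm U}_n$ with $\bar\theta_ns_n=\Theta_n$.
\end{prop}

\pf Let $K_n$ be the subgroup generated by $H_n$ and the elements $r_1(\uh)$ with $\uh$ of height $n$. Conjugating all entries of $\uh$ by an element of $H$ conjugates $r_1(\uh)$ and fixes $r_2(\uh)$. Replacing $\uh$ by $(h_1^{-1},{}^{h_1}h_2,\dots,{}^{h_1}h_m)$ inverts $r_1(\uh)$ and changes the sign of $r_2(\uh)$. Hence $K_n$ is normal in $H$, and the pairs
\[ \Big(r_1(\uh_1)\cdots r_1(\uh_q)\,h\,,\ \sum_j r_2(\uh_j)+1\ot(h)_n\Big),\qquad q\ge0,\ h\in H_n, \]
form a subgroup of $K_n\times\bar{\rm U}_n$ projecting onto $K_n$. By \eqref{hartl} this subgroup is the graph of a homomorphism $\sigma_n\colon K_n\to\bar{\rm U}_n$, which is invariant under conjugation by $H$.

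We claim that if $(x,y)$ has type $(a,b,d)$ with respect to $\Phi$, and $n=a+b+d\le5$, then $[x,y]\in K_n$ and
\begin{equation}\label{claim}
\sigma_n([x,y])=\{x\}_{a+d}\,\sigma_b(y)-\{y\}_{b+d}\,\sigma_a(x).
\end{equation}
The claim implies $\Phi_n\subset K_n$. We prove it by induction on $n$, so the right-hand side is defined.

By antisymmetry assume $a\ge b$. Then $b\le2$ and $y\in\Phi_b=H_b$. For fixed $y$, the elements $x\in\Phi_a\cap G_{(a+d)}$ satisfying the claim form a subgroup, since $[xx',y]={}^x[x',y]\,[x,y]$. This subgroup contains $H_a\cap G_{(a+d)}$, because for such $x$ the tuple $(x,y)$ has height $n$. This settles the case $a\le2$. Two cases remain.

\smallskip
\emph{Case $(a,b,d)=(3,1,1)$.} We have $\Phi_3\cap G_{(4)}=(H_3\cap G_{(4)})[H_{(2)},H_{(2)}]$. So we may take $x=[u,v]$ with $u,v\in H_{(2)}$. The tuple $(y,u,v)$, with all $k_j=1$ and $l_j=2$, has height $5$. It satisfies
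\[ r_1(y,u,v)=[y,x],\qquad r_2(y,u,v)=\{y\}_2\,\sigma_3(x)-\{x\}_4\,\sigma_1(y), \]
which proves the claim.

\smallskip
\emph{Case $d=0$ and $a\in\{3,4\}$.} A tuple of height $a\le4$ has either $e=0$, and then $r_1\in H_a$, or $m=2$, and then $r_1\in\Phi_a$. As $\Phi_a\subset K_a$, we may therefore take $x=[u,v]$ with
\[ u\in H_s\cap G_{(s+e)},\quad v\in H_t\cap G_{(t+e)},\quad s+t+e=a,\quad e\ge1 . \]
With $y'=v^{-1}yv$, the Hall--Witt identity reads
\[ [x,y]\cdot\big[[v,y'],{}^{y'}u\big]\cdot\big[[y',u],{}^uv\big]=1 . \]
Here $[v,y']\in H_{t+b}\cap G_{(t+b+e)}$ and $[y',u]\in H_{s+b}\cap G_{(s+b+e)}$. So the last two factors are values of $r_1$ on pairs of height $n$, and $[x,y]\in K_n$.

Write $\bar u=\{u\}_{s+e}$, $\bar v=\{v\}_{t+e}$, $\bar y=\{y\}_b$, $\dot u=1\ot(u)_s$ and $\dot v=1\ot(v)_t$. Since $e\ge1$, the classes $(u)_s$ and $(v)_t$ map to zero in $U$. In the tensor product over ${\rm UL}(H)$ this gives
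\[ 1\ot([v,y'])_{t+b}=-\bar y\dot v,\qquad 1\ot([y',u])_{s+b}=\bar y\dot u . \]
Consequently
\begin{align*}
-\sigma_n([x,y])&=\big([\bar v,\bar y]\dot u+\bar u\bar y\dot v\big)+\big([\bar y,\bar u]\dot v-\bar v\bar y\dot u\big)\\
&=\bar y(\bar u\dot v-\bar v\dot u)=\bar y\,\sigma_a(x).
\end{align*}
As $x\in G_{(a+e)}$, we have $\{x\}_a=0$, and \eqref{claim} follows.

\smallskip
Next we show by induction that $\sigma_n(\Phi_{n+1})=0$ for $n\le5$. This is clear for $n=1$. For $n\ge2$, let $(x,y)$ have type $(a,b,d)$ with $a+b+d=n+1$. If $d\ge1$, apply \eqref{claim} with the type $(a,b,d-1)$; both terms on the right vanish. If $d=0$, assume $a\ge2$ and apply it with the type $(a-1,b,0)$; here $\{x\}_{a-1}=0$, and $\sigma_{a-1}(x)=0$ by induction.

Thus $\sigma_a$ induces a map $V_a\to\bar{\rm U}_a$ for $a\le5$. By \eqref{claim}, the $U$-linear extension of these maps defines $s_n\colon P_n\to\bar{\rm U}_n$ for $n\le5$. Both $P$ and $\bar{\rm U}$ are generated over $U$ in degree one: the former by \eqref{R1}, the latter because the ring ${\rm UL}(H)$ is generated in degree one. In degree one, $s_1$ is the identity of $H/H_2$. Hence $s_n$ is surjective and $\bar\theta_ns_n=\Theta_n$. \eop

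\pfof{Theorem \ref{problem}(ii)} Let $G={\rm UT}_6(\Z)\times{\rm UT}_3(\Z)$ be the product of two groups of upper unitriangular matrices, and let $G_{(i)}=G_i$. Denote by $e_{ij}$ the elementary matrices of the first factor, and by $c\in G_2$ a generator of the centre of the second. Let $H$ be generated by
\[ x=e_{13},\qquad y=e_{36}\,c,\qquad z=e_{14},\qquad e_{15},\qquad e_{26},\qquad u=e_{16}. \]
The commutator relations between elementary matrices show that $H$ is normal in $G$. We have $[x,y]=u$, and all other pairs of these generators commute. In particular $H_3=1$.

The Lie algebra $\fg_\Q=\Q\ot\fg$ is the product of the two Lie algebras of strictly upper triangular matrices. Let $E_{ij}$ be the matrix units of the first factor, and let $C=\{c\}_2$. Because of the factor $c$ in $y$, the intersections of $H$ with the lower central series are
\[ H\cap G_2=H,\qquad H\cap G_3=\cl{z,e_{15},e_{26},u},\qquad H\cap G_4=\cl{e_{15},e_{26},u}, \]
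$H\cap G_5=\cl{u}$ and $H\cap G_6=1$. Hence the classes of the elements of $H$ span the \emph{abelian} subalgebra $\fh\subset\fg_\Q$ with basis
\[ E_{13},\quad C,\quad E_{14},\quad E_{15},\quad E_{26},\quad E_{16}. \]

The pair $(x,y)$ has type $(1,1,1)$, so $u\in\Phi_3\cap G_5$. Therefore $(u,z)$ has type $(3,1,2)$, and $[u,z]=1$. Relation \eqref{R1} for these two pairs shows that
\[ \xi=\{u\}_5\ot(z)_1-\{z\}_3\{x\}_2\ot(y)_1+\{z\}_3\{y\}_2\ot(x)_1\ \in\ \bar{\rm U}_6 \]
lies in the kernel of $\bar\theta$. So does $E_{12}^{\,n-6}\xi\in\bar{\rm U}_n$ for every $n\ge6$. We show that these elements have infinite order.

Let $M=\Q m_0\oplus\Q m_1$ be the $\fh$-module in which $E_{16}m_0=m_1$, $E_{16}m_1=0$, and the other basis elements of $\fh$ act as zero. The $(1,4)$-entry of the first component is a homomorphism $\zeta\colon H\to\Z$. It vanishes on $x$, on $y$ and on $H\cap G_4$, and $\zeta(z)=1$. Regard $\zeta$ as a linear form on $\bar{\rm U}{\rm L}(H)$ which is zero in degrees $\ge2$. Since $H_k\subset G_{2k}\subset G_{k+1}$, the ideal $\bar{\rm U}{\rm L}(H)$ maps to zero in $U$. So there is a well-defined $U$-linear map
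\[ f\colon\ {\rm U}^{\cG}(G,H)\longrightarrow{\rm U}(\fg_\Q)\ot_{{\rm U}(\fh)}M,\qquad \alpha\ot\beta\longmapsto\alpha\ot\zeta(\beta)\,m_0 . \]

The map $f$ annihilates the left-hand side of \eqref{hartl}. Suppose that it does not annihilate some term \eqref{term}, and renumber the tuple so that $j_i=i$. The factors to the left of the tensor sign are homogeneous elements of $\fh$ whose product acts nontrivially on $m_0$. This forces $m=2$, $l_1=5$ and $h_1\ne1$. We must also have $k_2=1$ and $\zeta(h_2)\ne0$, whence $l_2\le3$. Now \eqref{height} gives
\[ l_2+k_1=l_1+k_2=6 . \]
So $k_1\ge3$ and $h_1\in H_3=1$, a contradiction.

Thus $f$ factors through $\bar{\rm U}$. Finally,
\[ f(E_{12}^{\,n-6}\xi)=E_{12}^{\,n-6}\ot m_1 . \]
This is a nonzero element of a rational vector space by the Poincar\'e--Birkhoff--Witt theorem, since $E_{12}\notin\fh$. \eop

\begin{rem}\rm
One might enlarge the set of relations \eqref{hartl} by requiring only ``$\ge n$'' in \eqref{height} and keeping in $r_2$ the terms of degree exactly $n$. This does not affect Theorem \ref{problem}(ii), since the proof only needs $l_2+k_1\ge6$. What those relations miss is that $u$ lies in $\Phi_3$ although it does not lie in $H_3$, and at the same time lies in $G_5$ although it is a commutator of two elements of weight $2$. The repeated intersections in the definition of the Fox series take both facts into account.
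\end{rem}

\end{document}
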